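\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\tr}{\operatorname{tr}_{q/p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\title{A short proof of the criterion for quantum $(r,\delta)$-local recoverability}
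\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum $(r,\delta)$-locally recoverable code repairs $\delta-1$ erased qudits by acting on at most $r+\delta-1$ qudits. Galindo, Hernando, Mart\'{\i}n-Cruz and Matsumoto characterized the stabilizer codes with this property by an equality between punctured and shortened classical codes.

We give a short, self-contained proof of their theorem. The necessity of the equality, which takes up most of the original proof, is reduced to one line. It rests on two facts: an erasure absorbs Pauli errors on the erased qudits, and a local decoder commutes with Pauli errors on the qudits it does not touch. The proof applies directly to every finite field and also covers additive codes.
\end{abstract}

\maketitle

\section{Introduction}

Quantum error-correcting codes protect quantum information against noise and against the loss of qudits. Among them, {\it stabilizer codes} \cite{Gottesman,Ketkar} are especially tractable. Such a code $Q(C)$ is described by a classical code $C\subseteq\F_q^{2n}$ contained in its symplectic dual $C^{\perp_s}$, and many questions about $Q(C)$ become linear algebra on $C$.

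In distributed storage, one wants to repair a lost symbol without reading the whole codeword. Classical {\it locally recoverable codes} (LRCs) do this for one erasure \cite{GHSY}, and $(r,\delta)$-LRCs for $\delta-1$ erasures \cite{PKLK}. Golowich and Guruswami \cite{GG} defined quantum LRCs for one erasure. Galindo, Hernando, Mart\'{\i}n-Cruz and Matsumoto \cite{GHMM} then defined {\it quantum $(r,\delta)$-LRCs}. They proved that erasures of $Q(C)$ at a set $I$ can be repaired by acting on a set $J\supsetneq I$ if and only if
\begin{equation}\label{crit}
\sigma_I\left[\pi_J\left(C^{\perp_s}\right)\right]=\sigma_I(C),
\end{equation}
where $\pi$ denotes puncturing and $\sigma$ shortening \cite[Theorem 18]{GHMM}. Their main theorem \cite[Theorem 22]{GHMM} is the resulting description of stabilizer $(r,\delta)$-LRCs.

The harder half of this result is the necessity of (\ref{crit}), since every decoder acting on $J$ has to be ruled out. In \cite[Lemmas 14--16]{GHMM} this is done by computing a Schmidt decomposition of a stabilizer state, building a codeword entangled with an environment, and comparing several fidelities. The argument is written for prime $q$ and extended afterwards.

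Other routes are available, in more general settings. B\'eny, Zimbor\'as and Pastawski \cite{BZP} gave Knill--Laflamme conditions for local recovery. Ma and Shi \cite[Section III-A]{MS} prove that recovery within $J$ is equivalent to erasure correction for the support of the reduced code state on $J$, a statement they credit to Stylianou and Boche. Their proof uses a purification and its Schmidt decomposition. To reach (\ref{crit}) from there, one must still identify that support with $Q(\sigma_J(C))$ and apply the usual erasure criterion to it. Zhang, Mesnager, Wang and Gao \cite[Theorem III.8]{ZMWG} extend (\ref{crit}) to subsystem codes, and obtain necessity from a trace computation in which the decoder is applied to a Pauli expansion.

In this paper we prove necessity by applying the decoder to two codewords and comparing the outputs. The whole comparison is Equation (\ref{line}) below. We need no reduced states, auxiliary systems, fidelities, operator expansions or Knill--Laflamme conditions. The usual erasure criterion is not used either; it is the case $J=\{1,\ldots,n\}$ of what we prove.

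Our sufficiency proof is the standard syndrome decoder \cite{Gottesman}, restricted to the stabilizers supported in $J$, as in \cite{GG,GHMM,Mat,ZMWG}. We claim no novelty for it. The ingredients of the necessity proof also have precedents. Cutting a logical operator into pieces with separated supports is familiar from \cite{BT}, and the commutation of a local decoder with distant operations is exploited in \cite{FHKK}. To our knowledge, they have not been combined before to prove (\ref{crit}).

Section \ref{prel} fixes notation and proves the elementary facts we need. Section \ref{main} contains the proof of (\ref{crit}) and ends with the main theorem, Theorem \ref{rdelta}. Section \ref{HE} deduces the second main result of \cite{GHMM}, which compares classical and quantum locality.

\section{Preliminaries}\label{prel}

Let $q$ be a power of a prime $p$ and set $V=\F_q^{2n}$. The $j$-th position of $(\va|\vb)\in V$ is the pair $(a_j,b_j)$. For $R\subseteq\{1,\ldots,n\}$, we write $\overline{R}$ for its complement, $V_R$ for the space of vectors vanishing outside $R$, and $\pi_R$ for the projection that keeps the positions in $R$. The {\it puncturing} and the {\it shortening} of a code $D\subseteq V$ at $R$ are
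\[
\pi_R(D)\qquad\text{and}\qquad \sigma_R(D):=\pi_R(D\cap V_R).
\]
The same notation applies to codes with any other set of positions or alphabet.

\subsection{Symplectic duality}

For $\vx=(\va|\vb)$ and $\vy=(\va'|\vb')$ in $V$, set
\[
\vx\cdot_s\vy:=\va\cdot\vb'-\vb\cdot\va',\qquad [\vx,\vy]:=\tr(\vx\cdot_s\vy).
\]
The form $[\,\cdot\,,\cdot\,]$ is alternating and nondegenerate over $\F_p$. We write $D^\perp$ for the dual of an additive (that is, $\F_p$-linear) code $D$ with respect to it, so $D^{\perp\perp}=D$. If $D$ is $\F_q$-linear, then $D^\perp$ equals the dual $D^{\perp_s}$ with respect to $\cdot_s$, because $\tr(\alpha z)=0$ for all $\alpha\in\F_q$ forces $z=0$.

Since $V_{\oJ}^\perp=V_J$, we have $(D^\perp+V_{\oJ})^\perp=D\cap V_J$. Taking duals gives
\begin{equation}\label{dual}
(D\cap V_J)^\perp=D^\perp+V_{\oJ}.
\end{equation}

\subsection{Stabilizer codes and erasures}

Let $\xi=\exp(2\pi\sqrt{-1}/p)$. The {\it Pauli operators} on $(\mathbb{C}^q)^{\otimes n}$ are the unitaries
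\[
E_{(\va|\vb)}\ket{\vu}=\xi^{\tr(\vb\cdot\vu)}\ket{\vu+\va},\qquad \vu\in\F_q^n.
\]
If $\vx\in V_R$, then $E_\vx$ acts only on the qudits in $R$. By the definition, $E_\vx E_\vy$ is a root of unity times $E_{\vx+\vy}$. Writing $\cE_\vx(\tau):=E_\vx\tau E_\vx^\dagger$ for a matrix $\tau$, one has
\begin{equation}\label{pauli}
E_\vy E_\vx=\xi^{[\vx,\vy]}E_\vx E_\vy,\qquad \cE_\vx\cE_\vy=\cE_{\vx+\vy}.
\end{equation}

Let $C\subseteq C^\perp$ be an additive code. A {\it stabilizer code} $Q=Q(C)$ is any nonzero joint eigenspace of the commuting operators $E_\vc$, $\vc\in C$:
\[
Q=\{\ket{\varphi}\;:\;E_\vc\ket{\varphi}=\lambda(\vc)\ket{\varphi}\text{ for all }\vc\in C\}.
\]
A {\it code state} is a matrix $\rho=\ket{\varphi}\bra{\varphi}$, where $\ket{\varphi}\in Q$ is a unit vector. The next lemma is standard.

\begin{lem}\label{basic}
Let $\vx\in V$.
\begin{enumerate}
\item For $\vc\in C$, the operator $E_\vc$ acts on $E_\vx Q$ as the scalar $\xi^{[\vx,\vc]}\lambda(\vc)$. In particular, $E_\vx Q\subseteq Q$ when $\vx\in C^\perp$.
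\item The map $\cE_\vx$ fixes every code state if and only if $\vx\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from (\ref{pauli}). For (2), $\cE_\vx$ fixes every code state exactly when every nonzero vector of $Q$ is an eigenvector of $E_\vx$, that is, when $E_\vx$ acts on $Q$ as a scalar. This holds if $\vx\in C$. Conversely, if it holds, then $E_\vx$ commutes on $Q\neq\{0\}$ with each $E_\vy$, $\vy\in C^\perp$, because $E_\vy$ preserves $Q$. By (\ref{pauli}), $\vx\in C^{\perp\perp}=C$.
\end{proof}

As in \cite{GHMM}, an erasure at $I$ is modelled by applying a uniformly random Pauli operator to each qudit in $I$. This is the channel
\begin{equation}\label{erasure}
\Gamma^I=\frac{1}{\card(V_I)}\sum_{\ve\in V_I}\cE_\ve .
\end{equation}

\section{Locality of stabilizer codes}\label{main}

\subsection{Definitions}

We recall \cite[Definitions 9 and 10]{GHMM}. A {\it channel} is a completely positive, trace-preserving linear map. It {\it acts only on $J$} if it is the tensor product of a channel on the qudits in $J$ and the identity channel on those in $\oJ$.

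\begin{de}
Let $I\subseteq J\subseteq\{1,\ldots,n\}$. A quantum code is {\it $(I,J)$-locally recoverable} if some channel $\cR$ acting only on $J$ satisfies $\cR\Gamma^I(\rho)=\rho$ for every code state $\rho$.
\end{de}

\begin{de}\label{deflrc}
Let $r\geq1$ and $\delta\geq2$. A quantum code is a {\it quantum $(r,\delta)$-LRC} if every position lies in a set $J$, with $\delta\leq\card(J)\leq r+\delta-1$, such that the code is $(I,J)$-locally recoverable for all $I\subseteq J$ of cardinality $\delta-1$.
\end{de}

The bound $\delta\leq\card(J)$ is implicit in \cite{GHMM}, where $I\subsetneq J$ is required. We prove the criterion separately for every pair $I\subseteq J$, so the argument does not depend on this convention.

\subsection{The criterion for $(I,J)$-local recoverability}

Fix an additive code $C\subseteq C^\perp$, a stabilizer code $Q=Q(C)$ and sets $I\subseteq J$. We begin by rewriting the criterion inside $V$.

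Let $\ve\in V_I$. Then $\pi_I(\ve)\in\sigma_I[\pi_J(C^\perp)]$ means that $\ve$ agrees on $J$ with a vector of $C^\perp$, that is, $\ve\in C^\perp+V_{\oJ}$. Likewise, $\pi_I(\ve)\in\sigma_I(C)$ means that $\ve\in C$. As $C\subseteq C^\perp$, the equality $\sigma_I[\pi_J(C^\perp)]=\sigma_I(C)$ is therefore equivalent to
\begin{equation}\label{incl}
V_I\cap\left(C^\perp+V_{\oJ}\right)\subseteq C.
\end{equation}

\subsubsection{Sufficiency}

The decoder measures the stabilizers supported in $J$ and undoes an error on $I$ that explains the outcome.

\begin{pro}\label{suf}
If (\ref{incl}) holds, then $Q$ is $(I,J)$-locally recoverable.
\end{pro}

\begin{proof}
The unitaries $E_\vc$, $\vc\in C\cap V_J$, commute and act only on $J$. Hence the orthogonal projections $P_1,\ldots,P_m$ onto their joint eigenspaces act only on $J$ and add up to the identity. By Lemma \ref{basic}(1), each space $E_\ve Q$ lies in the image of one $P_s$. For each $s$, choose $\vt_s\in V_I$ with $E_{\vt_s}Q\subseteq\operatorname{im}P_s$ if there is one, and set $\vt_s=\mathbf{0}$ otherwise. Then
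\[
\cR(\tau):=\sum_{s=1}^m\cE_{-\vt_s}(P_s\tau P_s)
\]
is a channel acting only on $J$.

Let $\ve\in V_I$, with $E_\ve Q\subseteq\operatorname{im}P_s$. Comparing the eigenvalues on $E_\ve Q$ and $E_{\vt_s}Q$ given by Lemma \ref{basic}(1), we get $\ve-\vt_s\in(C\cap V_J)^\perp$. By (\ref{dual}) and (\ref{incl}), $\ve-\vt_s\in C$. So every code state $\rho$ satisfies $\cR\cE_\ve(\rho)=\cE_{\ve-\vt_s}(\rho)=\rho$. Averaging over $\ve\in V_I$ gives $\cR\Gamma^I(\rho)=\rho$.
\end{proof}

\subsubsection{Necessity}

Now we start from an arbitrary decoder.

\begin{pro}\label{nec}
If $Q$ is $(I,J)$-locally recoverable, then (\ref{incl}) holds.
\end{pro}

\begin{proof}
Let $\cR$ be a decoder acting only on $J$, so that $\cN:=\cR\Gamma^I$ fixes every code state. Take $\ve\in V_I$ of the form $\ve=\vf+\vx$, with $\vf\in V_{\oJ}$ and $\vx\in C^\perp$. We have:
\begin{itemize}
\item[(a)] $\cN\cE_\ve=\cN$, because translation by $\ve$ permutes the terms of (\ref{erasure});
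\item[(b)] $\cN\cE_\vf=\cE_\vf\cN$, because $\cN$ acts only on $J$ and $\cE_\vf$ only on $\oJ$.
\end{itemize}
If $\rho$ is a code state, then so is $\cE_\vx(\rho)$, by Lemma \ref{basic}(1). Thus $\cN$ fixes both, and
\begin{equation}\label{line}
\rho=\cN(\rho)\overset{\text{(a)}}{=}\cN\cE_\vf\cE_\vx(\rho)\overset{\text{(b)}}{=}\cE_\vf\cN\cE_\vx(\rho)=\cE_\vf\cE_\vx(\rho)=\cE_\ve(\rho).
\end{equation}
By Lemma \ref{basic}(2), $\ve\in C$.
\end{proof}

Propositions \ref{suf} and \ref{nec} give the following result. For $\F_q$-linear $C$, where $C^\perp=C^{\perp_s}$, it contains \cite[Theorem 18]{GHMM}.

\begin{teo}\label{IJ}
Let $q$ be a prime power, $C\subseteq\F_q^{2n}$ an additive code with $C\subseteq C^\perp$, and $I\subseteq J\subseteq\{1,\ldots,n\}$. Then $Q(C)$ is $(I,J)$-locally recoverable if and only if
\[
\sigma_I\left[\pi_J\left(C^{\perp}\right)\right]=\sigma_I(C).
\]
\end{teo}

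\begin{rem}
The proof of Proposition \ref{nec} uses neither the positivity nor the linearity of $\cR$. Locality enters only through the commutation of $\cR$ with $\cE_\vf$ for $\vf\in V_{\oJ}$.
\end{rem}

\begin{exa}
Consider the $[[4,2,2]]_2$ code with stabilizers $X_1X_2X_3X_4$ and $Z_1Z_2Z_3Z_4$, and let $I=\{1\}$ and $J=\{1,2,3\}$. If $\ket{\varphi}$ is a codeword, so is $Z_1Z_4\ket{\varphi}$. After qubit $1$ is erased, the two states differ only by $Z_4$, which a decoder on $J$ leaves in place. If it returns $\ket{\varphi}$ for the first, it returns $Z_4\ket{\varphi}$ for the second, and this is not a codeword. This is (\ref{line}) with $E_\ve=Z_1$, $E_\vf=Z_4$ and $E_\vx=Z_1Z_4$.
\end{exa}

\subsection{The criterion for $(r,\delta)$-local recoverability}

Applying Theorem \ref{IJ} to each pair $(I,J)$ in Definition \ref{deflrc}, we obtain the main theorem of \cite{GHMM}.

\begin{teo}\label{rdelta}
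Let $q$ be a prime power and $C\subseteq\F_q^{2n}$ an $\F_q$-linear code with $C\subseteq C^{\perp_s}$. Then $Q(C)$ is a quantum $(r,\delta)$-LRC if and only if every position lies in a set $J$, with $\delta\leq\card(J)\leq r+\delta-1$, such that
\[
\sigma_I\left[\pi_J\left(C^{\perp_s}\right)\right]=\sigma_I(C)
\]
for all $I\subsetneq J$ of cardinality $\delta-1$. The same holds for additive codes, with $C^\perp$ in place of $C^{\perp_s}$.
\end{teo}

\section{The Hermitian and Euclidean constructions}\label{HE}

For completeness, we deduce \cite[Theorem 29]{GHMM}, along the same lines as in that paper. Write $d(\cdot)$ for the minimum Hamming distance, with $d(\{\mathbf{0}\})=\infty$. A linear code $D$ is a {\it classical $(r,\delta)$-LRC} if every position lies in a set $J$ with $\card(J)\leq r+\delta-1$ and $d(\pi_J(D))\geq\delta$.

Let $D$ be a linear code in $\F_q^n$ (respectively, $\F_{q^2}^n$) that contains its Euclidean (respectively, Hermitian) dual $D^*$. In the Euclidean case, put $C=D^*\times D^*$, so that $C^{\perp_s}=D\times D$. In the Hermitian case, take a normal basis $\{\varsigma,\varsigma^q\}$ of $\F_{q^2}$ over $\F_q$, define $\psi(\va|\vb)=\varsigma\va+\varsigma^q\vb$ and put $C=\psi^{-1}(D^*)$. The Hermitian product $h=\sum_j\psi(\vx)_j\psi(\vy)_j^q$ satisfies
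\[
h-h^q=(\varsigma^2-\varsigma^{2q})\,(\vx\cdot_s\vy),
\]
and $\varsigma^2\neq\varsigma^{2q}$. Hence $\psi^{-1}(D)\subseteq C^{\perp_s}$, and equality follows by counting.

In both cases set $Q'(D):=Q(C)$. Both constructions work position by position, so Theorem \ref{IJ} says that $Q'(D)$ is $(I,J)$-locally recoverable if and only if
\begin{equation}\label{critHE}
\sigma_I[\pi_J(D)]=\sigma_I(D^*).
\end{equation}

\begin{teo}
Let $D$ be as above and assume that $2\leq\delta\leq d(D^*)$. Then $Q'(D)$ is a quantum $(r,\delta)$-LRC if and only if $D$ is a classical $(r,\delta)$-LRC.
\end{teo}

\begin{proof}
If $\card(I)=\delta-1$, then $\sigma_I(D^*)=\{\mathbf{0}\}$. So, when $\card(J)\geq\delta$, Equality (\ref{critHE}) holds for all such $I\subseteq J$ exactly when $d(\pi_J(D))\geq\delta$. It remains to see that a nonempty $J$ with $d(\pi_J(D))\geq\delta$ has at least $\delta$ elements. Since $D^*$ has no word of weight one, $\pi_J(D)$ contains a nonzero word, and that word has weight at least $\delta$.
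\end{proof}

\end{document}
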